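\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\title[The bases in which a real is KL-random]{The bases in which a real is\\ Kolmogorov--Loveland random}
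\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets that occur as the set of integer bases in which a real
number is Kolmogorov--Loveland (KL) random. They are exactly the sets closed
under taking powers, and each is realized on a set of Hausdorff dimension
$1$. In particular, KL-randomness in base $b$ implies KL-randomness in base
$c$ if and only if $c$ is a power of $b$. This answers a question of
Kjos-Hanssen, who separated base $2$ from base $4$, and proves his conjecture
on multiplicatively independent bases. We also obtain a real that is
KL-random in every base and not Martin-L\"of (ML) random. The proof replaces
the parity constraints of Liu and Meng by Riesz products whose frequencies
have controlled digits in all bases. Finally, we show that none of this
happens below the halting problem: a $\Delta^0_2$ real that is KL-random in
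one base is ML-random.
\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{S62} determined the possible sets of bases to which a real
number is normal: the only restriction is that multiplicatively dependent
bases behave alike. For ML-randomness and for computable randomness
\cite{BMN} all bases behave alike. For KL-randomness even this was long
unknown \cite[Section 9]{Rute}. After Liu and Meng \cite{LM} proved that
KL-randomness is strictly weaker than ML-randomness, Kjos-Hanssen \cite{KH}
constructed a real that is KL-random in base $4$, or in a given base $2^k$
with $k\ge2$, and not in base $2$. He also observed that KL-randomness in
base $b$ implies KL-randomness in base $b^k$, since a bet on a base-$b^k$
digit can be split into $k$ bets on base-$b$ digits
\cite[Proposition 1.2]{KH}.

We show that this is the only relation among the bases. Call a set
$B\subseteq\{2,3,\dots\}$ \emph{closed under powers} if $b^k\in B$ for all
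$b\in B$ and $k\ge1$. The set $B$ need not be computable.

\begin{theorem}\label{thm:main}
A set $B\subseteq\{2,3,\dots\}$ is the set of bases in which some real is
KL-random if and only if it is closed under powers. For each such $B$ there
is a Borel probability measure $\rho$ on $[0,1)$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho$-almost every real is not ML-random, and is not KL-random in any
base outside $B$.
\item $\rho$-almost every real is KL-random in every base in $B$.
\item Every Borel set of positive $\rho$-measure has Hausdorff dimension $1$.
\end{enumerate}
\end{theorem}

Taking $B=\{b,b^2,b^3,\dots\}$ answers \cite[Question 11.9]{KH}.

\begin{corollary}
KL-randomness in base $b$ implies KL-randomness in base $c$ if and only if
$c$ is a power of $b$.
\end{corollary}

Thus the bases $4$ and $8$ are incomparable, and so are the bases $2$ and
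$3$, as predicted in \cite[Remarks 11.8 and 11.10]{KH}. Taking $B$ to be
$\{3,4,\dots\}$ or $\{2,3,\dots\}$ strengthens the separations of \cite{KH}
and \cite{LM}, respectively.

\begin{corollary}
Some real is KL-random in every base except $2$. Some real is KL-random in
every base and is not ML-random.
\end{corollary}

The second result limits how simple such reals can be. There is a KL-random
sequence that is not ML-random and is computable in $0^{(5)}$
\cite[Theorem 1.4]{KH}, and \cite[Question 11.1]{KH} asks in particular for a
$\Delta^0_2$ example. Merkle, Miller, Nies, Reimann and Stephan \cite{MMNRS}
proved that both halves of a $\Delta^0_2$ KL-random sequence are ML-random.
We show that the whole sequence is.

\begin{theorem}\label{thm:delta}
A $\Delta^0_2$ real that is KL-random in some base is ML-random, and hence
KL-random in every base.
\end{theorem}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
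The measure $\rho$ is a Riesz product $\prod_\nu(1\pm\cos2\pi\xi_\nu x)$.
What a base-$b$ strategy knows about $\xi x$ modulo $1$ is governed by the
sum of $\|\xi/b^t\|^2$ over the positions $t$ that it has not read. This sum
makes sense in every base, and it takes over the role of the rank of a parity
system.

Each $\xi_\nu$ is a sum of terms from one of countably many sequences
$(K_n^\alpha)_n$. To each base $c$ we attach two of these sequences. In base
$c$, the numbers $K_n^\alpha x$ for either sequence can be read while those
for the other remain uncertain, and a winning strategy results. In a base of
which $c$ is not a power, both sequences depend on the digits in essentially
the same way as one reference sequence $(K_n^0)_n$. The reference sequence
does not depend on $c$, which lets us treat all bases at once.

The factors of the product are added in finite blocks with short
descriptions. A strategy in a base from $B$ will, with high probability,
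either learn a block by a time that we can compute, or never learn anything
useful about it. We choose the signs in the block so that the expected
capital at that time hardly grows.

\subsection*{Relation to earlier work}
The plan of imposing briefly described constraints on pools of positions is
due to Liu and Meng \cite{LM}, who in turn credit Petrovi\'c \cite{P} for the
use of congruence conditions. Our Lemma~\ref{lem:pool} is their pool lemma,
with essentially their proof, for functions with values in $[0,1]$. From
\cite{KH} we take the idea of alternating two kinds of constraints in order
to apply the splitting argument of \cite{MMNRS}, and the use of the time
bound that the pool search provides. Riesz products were applied to Schmidt's
theorem by Brown, Moran and Pearce \cite{BMP}. The main new ingredients are
the frequencies of Section~\ref{sec:freq} and the capital estimate of
Section~\ref{sec:proof}. The latter needs neither forced answers nor the
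normalization of wagers used in \cite{LM}. We prove the lemmas that we adapt.

\section{Betting in base $b$ and characters}

Let $\lambda$ be Lebesgue measure on $[0,1)$, identified with $\R/\Z$. Write
$e(y)=\exp(2\pi iy)$, and let $\|y\|$ be the distance from $y$ to $\Z$. The
base-$b$ expansion of $x$ is $x=\sum_{t\ge1}x_b(t)b^{-t}$, where the
terminating expansion is used if there are two.

As in \cite{KH}, a \emph{base-$b$ strategy} consists of two total computable
functions on finite strings $v$ of base-$b$ digits. The first gives the
position to be read after the answers $v$, and never repeats a position. The
second gives the capital $d(v)\ge0$, a real number, with $d(\epsilon)=1$ and
$b\,d(v)=\sum_{k<b}d(vk)$. We write $d(s,x)$ for the capital after $s$
queries to the expansion of $x$. The strategy \emph{succeeds} on $x$ if
$\sup_sd(s,x)=\infty$, and $x$ is \emph{KL-random in base $b$} if no base-$b$
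strategy succeeds on it.

A \emph{cell at time $s$} is the set of all $x$ with a given string of first
$s$ answers. It is a finite union of rational intervals. Under $\lambda$
conditioned on a cell, the digits at the unread positions are independent and
uniform. In particular $d(s,\cdot)$ is a $\lambda$-martingale with respect to
the partitions into cells. We use the standard savings trick in the following
form.

\begin{lemma}\label{lem:save}
If $x$ is not KL-random in base $b$, then $d(s,x)\to\infty$ for some base-$b$
strategy.
\end{lemma}

\begin{proof}
Let $d$ be unbounded along $x$, and fix a computable rational function within
$1$ of $d$. Let $d^{(k)}$ follow $d$ until this function first exceeds
$4^k+1$, and stay constant afterwards. Then $\sum_{k\ge1}2^{-k}d^{(k)}$ is a
capital function, computable because $d^{(k)}(v)\le b^{|v|}$. Along $x$ it is
eventually at least $2^k$, for every $k$.
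\end{proof}

For $\xi\in\Z$ and a set $U$ of positions put
\[
|\xi|_{b,U}=\Bigl(\sum_{t\in U}\|\xi/b^t\|^2\Bigr)^{1/2}.
\]
This satisfies the triangle inequality in $\xi$.

\begin{lemma}\label{lem:fourier}
Let $x$ be uniformly distributed on a cell of a base-$b$ strategy, and let
$U$ be the set of unread positions. Then for every $\xi\in\Z$,
\[
|\E\,e(\xi x)|\le\exp\bigl(-4|\xi|_{b,U}^2/b\bigr),\qquad
\Var e(\xi x)\le4b^2|\xi|_{b,U}^2 .
\]
\end{lemma}

\begin{proof}
By independence, $|\E\,e(\xi x)|^2=\prod_{t\in U}\phi(\xi/b^t)$, where
\[
\phi(\theta)=\Bigl|\frac1b\sum_{k<b}e(k\theta)\Bigr|^2
=1-\frac2{b^2}\sum_{k,l<b}\sin^2\bigl(\pi(k-l)\theta\bigr).
\]
The $2(b-1)$ terms with $|k-l|=1$ and the bound $|\sin\pi\theta|\ge2\|\theta\|$
give $\phi(\theta)\le1-8\|\theta\|^2/b$. The average of $(k-l)^2$ is less
than $b^2/6$, so $\phi(\theta)\ge1-4b^2\|\theta\|^2$. Both claims follow,
since $\Var e(\xi x)=1-|\E\,e(\xi x)|^2$.
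\end{proof}

\section{The splitting argument in base $b$}

This section restates the argument of \cite[Theorem 12]{MMNRS} in the form we
need. Let $\Gamma$ be a computable, infinite and co-infinite set of
positions. Let $Y$ be the restriction of the base-$b$ expansion of $x$ to
$\Gamma$, and $X$ its restriction to the complement. Spaces of digit
sequences carry the uniform measure.

\begin{lemma}\label{lem:oracle}
Suppose that $X$ computes a sequence of clopen sets $O_m$, given as finite
lists of cylinders, of measure $O(m^{-2})$, and that $Y\in O_m$ for
infinitely many $m$. Then $x$ is not KL-random in base $b$.
\end{lemma}

\begin{proof}
The function $\mu(v)=1+\sum_m\Pr(O_m\mid v)$ is a positive $X$-computable
martingale that tends to infinity along $Y$. From $X$ and $v$ we can compute
a rational probability vector $p_v$ with
$p_v(k)\ge(1-2^{-|v|-1})\mu(vk)/(b\mu(v))$ for all $k<b$.

Our strategy visits the positions of $\Gamma$ in increasing order. Having
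seen the prefix $v$ of $Y$, it simulates the oracle computation of $p_v$,
alternating simulation steps with reading further digits of $X$ at zero
stake. If the simulation returns a rational probability vector, the strategy
distributes its capital accordingly over the values of the next digit of $Y$.
Otherwise it goes on reading $X$ forever. This strategy is total, and on $x$
its capital after $v$ is at least a positive constant times $\mu(v)$.
\end{proof}

Let $(\cU_m)$ be a universal ML-test for base-$b$ sequences, and let
$\cU_m[s]$ be the clopen set enumerated into $\cU_m$ by stage $s$. For a
sequence $W$ that is not ML-random, let $f_W(m)$ be the least $s$ with
$W\in\cU_m[s]$.

\begin{corollary}\label{cor:split}
If $x$ is KL-random in base $b$, then $X$ or $Y$ is ML-random.
\end{corollary}

\begin{proof}
Otherwise we may assume by symmetry that $f_X(m)\ge f_Y(m)$ for infinitely
many $m$. Apply Lemma~\ref{lem:oracle} with $O_m=\cU_m[f_X(m)]$.
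\end{proof}

\section{Frequencies that distinguish the bases}\label{sec:freq}

The \emph{root} of a base is the least integer of which it is a power.
Distinct roots are multiplicatively independent. A \emph{type} is either $0$
or a pair $\alpha=(c,\iota)$ with $c\ge2$ and $\iota\in\{0,1\}$. In the
second case we write $c_\alpha=c$ and $\bar\alpha=(c,1-\iota)$, and
$a_\alpha$ denotes the root of $c$. Let $\cT_n$ consist of $0$ and the types
with $c_\alpha\le n$. A type $\alpha$ is \emph{$b$-neutral} if $\alpha=0$ or
$c_\alpha$ is not a power of $b$. We call the indices $n\ge2$ in the next
proposition \emph{sites}.

\begin{proposition}\label{prop:freq}
There are constants $\Theta(b,\alpha)\ge1$ and computable families of
positive integers $N_2<N_3<\cdots$, $K_n^\alpha$ \textup{(}$n\ge2$,
$\alpha\in\cT_n$\textup{)} and $t_n^\alpha\in J_n:=(N_n,N_{n+1}]$
\textup{(}$\alpha\in\cT_n\setminus\{0\}$\textup{)} such that, for all $n$ and
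all $\alpha\in\cT_n$:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $(n!)^{N_n}$ divides $K_n^\alpha$, and
$K_n^\alpha\le2^{N_{n+1}-n}$.
\item\label{F2} If $\alpha\ne0$, $c=c_\alpha$ and $t=t_n^\alpha$, then
\[
\|K_n^\alpha/c^t-1/a_\alpha\|\le2^{-n},\qquad
\|K_n^{\bar\alpha}/c^t\|\le2^{-n}.
\]
\item\label{F3} If $b\le n$, $\alpha$ is $b$-neutral and $U\subseteq J_n$,
then
\[
|K_n^\alpha|_{b,U}^2\le\Theta(b,\alpha)\bigl(|K_n^0|_{b,U}^2+4^{-n}\bigr),\qquad
|K_n^0|_{b,U}^2\le\Theta(b,\alpha)\bigl(|K_n^\alpha|_{b,U}^2+4^{-n}\bigr).
\]
\end{enumerate}
\end{proposition}

It is essential that $\Theta(b,\alpha)$ does not depend on $n$. This comes
from the first of two lemmas, a halving argument of the kind used in
Schmidt's game \cite{S66}.

\begin{lemma}\label{lem:avoid}
There is a computable family of rationals $0<\varepsilon(b,\alpha)<1$ with
the following property. For every $n$, all reals $D^\alpha$
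\textup{(}$\alpha\in\cT_n$\textup{)} and every compact interval
$I\subset\R$, there is $y\in I$ such that
\[
\|(y+D^\alpha)/b^t\|\ge\varepsilon(b,\alpha)\qquad
\text{whenever }b\le n,\ \alpha\in\cT_n\text{ and }b^t\le|I|.
\]
\end{lemma}

\begin{proof}
Number all pairs $(b,\alpha)$ computably by $k=1,2,\dots$, and put
$\varepsilon(b,\alpha)=9^{-k-5}$. We choose closed intervals
$I=I_0\supset I_1\supset\cdots$, each the left or the right third of the
previous one, and let $y$ be their common point.

The requirement $(k,t)$ is \emph{born} at the step $s\ge1$ with
$b^t/6\le|I_s|<b^t/2$. Its \emph{target} is a point of $b^t\Z-D^\alpha$
nearest to the midpoint of this $I_s$. All other points of the progression
are at distance at least $b^t/4$ from $I_s$. A requirement that is alive at a
step $s$ stays alive at step $s+1$ exactly if its target and $I_{s+1}$ lie on
the same side of the midpoint of $I_s$, where the midpoint itself counts as
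left.

Give a live requirement of age $g$ the weight $2^{-k}(3/2)^g$, and always
choose a third for which at most half of the current weight stays alive. For
each $k$ at most two requirements are born at one step. So the total weight
satisfies $w_0=0$ and $w_{s+1}\le\frac34w_s+2$, whence $w_s\le8$. Therefore
the age of $(k,t)$ never exceeds $2k+6$. If $s$ is the last step at which it
is alive, the distance from its target to $y$ is at least
$|I_s|/6\ge3^{-2k-6}b^t/36\ge9^{-k-5}b^t$.
\end{proof}

\begin{lemma}\label{lem:kron}
Let $A$ be a finite set of roots, $M\ge1$ an integer and $\gamma>0$. For
$a\in A$ let $Y_a$ be the least power of $a$ that is at least $Y$. If $Y$ is
sufficiently large, then for all reals $(\theta_a)_{a\in A}$ there is a
positive multiple $D$ of $M$ with $\|D/Y_a-\theta_a\|<\gamma$ for all
$a\in A$.
\end{lemma}

\begin{proof}
It suffices to show that the uniform measure on the finite subgroup of
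$(\R/\Z)^A$ generated by $(M/Y_a)_a$ tends weakly to Haar measure as
$Y\to\infty$. By Weyl's criterion we must show that, for each fixed non-zero
$l\in\Z^A$, the sum $\sum_al_aM/Y_a$ is not an integer when $Y$ is large.
Choose a prime $p$ dividing some $a$ with $l_a\ne0$. The non-zero terms have
$p$-adic valuations
\[
-\frac{v_p(a)}{\log a}\log Y+O(1).
\]
If $v_p(a)/\log a=v_p(a')/\log a'>0$, then $a$ and $a'$ are multiplicatively
dependent, so $a=a'$. Hence for large $Y$ the least valuation is negative and
is attained by only one term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
Put $\Theta(b,\alpha)=2(1+1/\varepsilon)^2$, where
$\varepsilon=\min(\varepsilon(b,0),\varepsilon(b,\alpha))$, and let $N_2=1$.
Given $N_n$, the conditions on $N_{n+1}$, $K_n^\alpha$ and $t_n^\alpha$ are
decidable, so we need only show that they can be met. We fix $n$, omit it
from the notation, and put
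\[
Q=(n!)^{N_n},\qquad E=10n2^n,\qquad\kappa=2n/E=2^{-n}/5,\qquad
\Omega=(En^{n!})^{2n}.
\]
We shall take $K^\alpha=K+D^\alpha$, with $D^0=0$.

\emph{The differences.} Choose $\Lambda\ge EQ$ so large that
Lemma~\ref{lem:kron} applies to the roots $a\le n$ with $Y=\Omega\Lambda$,
$M=(EQ)!$ and $\gamma=1/(n\Omega^2E)$. For the $2n-2$ non-zero types choose
numbers
\[
P_\alpha=c_\alpha^{t^\alpha},\qquad t^\alpha\equiv1\pmod{n!},
\]
so that, in a list starting with $\Lambda$, continuing with the $P_\alpha$
and ending with $\Omega\Lambda$, each term is at least $E$ times the previous
one. The choice of $\Omega$ leaves room for this. For $\alpha\ne0$ take a
positive multiple $D^\alpha$ of $(EQ)!$ from Lemma~\ref{lem:kron}, with
$\theta_a=P_\alpha/(aY_a)$ for $a=a_\alpha$ and $\theta_a=0$ for the other
roots. If $b\le n$ has root $a$ and $\Lambda<b^t\le\Omega\Lambda$, then
$Y_a/b^t$ is an integer not exceeding $n\Omega$. Hence in this range, modulo
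$1$ and with an error of at most $1/(\Omega E)$,
\begin{equation}\label{eq:zone}
\frac{D^\alpha}{b^t}\equiv
\begin{cases}P_\alpha/(ab^t)&\text{if }a=a_\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{The number $K$.} Let $Z\ge\Omega\Lambda$ satisfy $Z\ge ED^\alpha$ for
all $\alpha$, and let $y\in[Z,2Z]$ be given by Lemma~\ref{lem:avoid}.
Starting from $y$, go through the non-zero types in decreasing order of
$P_\alpha$, each time increasing the current number by less than
$a_\alpha P_\alpha$ to make it congruent to $P_\alpha$ modulo
$a_\alpha P_\alpha$. Call the result $y'$. Let $y''\in[y',y'+\Lambda]$ be
given by Lemma~\ref{lem:avoid}, and let $K$ be the least multiple of $Q$ with
$K\ge y''$. The total increase after the step for $\alpha$ is at most
$n(\Lambda+\sum_{P_\beta<P_\alpha}P_\beta)\le\kappa P_\alpha$. In the same
way $0\le K-y\le\kappa\Omega\Lambda$. Thus, for each $\alpha\ne0$,
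\begin{equation}\label{eq:gap}
K=P_\alpha(L+\theta)\quad\text{with }L\in\Z,\quad
L\equiv1\pmod{a_\alpha},\quad0\le\theta\le\kappa.
\end{equation}
All $K^\alpha$ are positive multiples of $Q$. Any sufficiently large
$N_{n+1}$ gives \ref{F1} and $t^\alpha\le N_{n+1}$. Also $t^\alpha>N_n$,
because $P_\alpha>Q$.

\emph{Proof of \ref{F2}.} By \eqref{eq:gap}, $\|K/P_\alpha\|\le\kappa$. By
\eqref{eq:zone}, up to errors of at most $1/E$ we have
$D^\alpha/P_\alpha\equiv1/a_\alpha$ and
$D^{\bar\alpha}/P_\alpha\equiv P_{\bar\alpha}/(a_\alpha P_\alpha)$. The last
number is an integer if $P_{\bar\alpha}>P_\alpha$, and is at most $1/E$
otherwise. Finally, $\kappa+2/E\le2^{-n}$.

\emph{Proof of \ref{F3}.} Let $b\le n$, let $\alpha\ne0$ be $b$-neutral, and
put $m_t=\min(\|K/b^t\|,\|K^\alpha/b^t\|)$. We find $\delta_t\ge0$ with
$\sum_t\delta_t\le2^{-n}$ and
\begin{equation}\label{eq:compare}
\|D^\alpha/b^t\|\le(m_t+\delta_t)/\varepsilon\qquad(t\ge1).
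\end{equation}
There are five ranges.
\begin{enumerate}[label=\arabic*.]
\item $b^t\le EQ$. Here $b^t$ divides $D^\alpha$. Take $\delta_t=0$.
\item $EQ<b^t\le\Lambda$. Take $\delta_t=Q/b^t$. By the choice of $y''$ we
have $m_t+\delta_t\ge\varepsilon$.
\item $\Lambda<b^t\le\Omega\Lambda$. Write $a=a_\alpha$ and $c_\alpha=a^l$.
First, $b^t\ne P_\alpha$. Indeed, equality would give $b=a^k$ with
$k\mid lt^\alpha$. Since $t^\alpha\equiv1\pmod k$, it would follow that
$k\mid l$, contrary to neutrality. If $b$ has a root other than $a$, or if
$b^t<P_\alpha$, then \eqref{eq:zone} allows $\delta_t=1/(\Omega E)$.
Otherwise $b^t=a^gP_\alpha$ with $g\ge1$. By \eqref{eq:zone} and
\eqref{eq:gap}, the numbers $K/b^t$ and $K^\alpha/b^t$ are congruent to
$L/a^g$ and $(aL+1)/a^{g+1}$, up to errors of at most
$\kappa a^{-g}+1/(\Omega E)$. Neither fraction is an integer, so both are at
distance at least $a^{-g-1}$ from $\Z$. As
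$\|D^\alpha/b^t\|\le a^{-g-1}+1/(\Omega E)$, we can take
$\delta_t=\kappa a^{-g}+2/(\Omega E)$.
\item $\Omega\Lambda<b^t\le Z$. Take $\delta_t=\kappa\Omega\Lambda/b^t$. By
the choice of $y$ we have $m_t+\delta_t\ge\varepsilon$.
\item $b^t>Z$. Take $\delta_t=D^\alpha/b^t$.
\end{enumerate}
The third range contains at most $\Omega$ values of $t$. So
\[
\sum_t\delta_t\le\frac2E+\Bigl(\kappa+\frac2E\Bigr)+2\kappa+\frac2E
\le5\kappa=2^{-n}.
\]
Taking $\ell^2(U)$-norms in \eqref{eq:compare} gives
$|D^\alpha|_{b,U}\le(\min(|K|_{b,U},|K^\alpha|_{b,U})+2^{-n})/\varepsilon$.
Now \ref{F3} follows by the triangle inequality and squaring.
\end{proof}

We fix these families from now on. For $b\le n$ and all types for which the
terms are defined, \ref{F1} gives
\begin{equation}\label{eq:basic}
K_{n+1}^{\alpha'}\ge12K_n^\alpha,\qquad
\sum_{t\notin J_n}\|K_n^\alpha/b^t\|\le2^{-n},\qquad
|K_n^\alpha|_{b,J_n}\ge1/b .
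\end{equation}
For the last inequality, consider the least $t$ with $b^t\nmid K_n^\alpha$.

\section{Blocks and Riesz products}

\begin{definition}
A \emph{block} $\beta$ of \emph{rank} $r\ge1$ consists of a type $\alpha$,
pairwise disjoint non-empty finite sets $G_1,\dots,G_r$ of sites $n$ with
$\alpha\in\cT_n$, called its \emph{groups}, and signs
$\omega_1,\dots,\omega_r\in\{\pm1\}$. Its \emph{frequencies} are
$\xi_\nu=\sum_{n\in G_\nu}K_n^\alpha$, and we put
\[
f_\beta(x)=\prod_{\nu\le r}(1+\omega_\nu\cos2\pi\xi_\nu x),\qquad
S_\beta(x)=\frac1r\sum_{\nu\le r}\omega_\nu\cos2\pi\xi_\nu x .
\]
A real $x$ \emph{fits} $\beta$ if $S_\beta(x)>2/5$.
\end{definition}

Let $(\varphi_k)_{k\ge1}$ be a standard enumeration of the partial computable
functions of two variables. A block of rank $r$ is \emph{listed} if its code
is $\varphi_k(r,l)$ for some $1\le k\le r$ and $1\le l\le r^7$. There are at
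most $r^8$ listed blocks of rank $r$, and the set of listed blocks is c.e.
Let $\cL[s]$ be its finite part enumerated by stage $s$.

Let $\beta_1,\beta_2,\dots$ be blocks such that all sites of $\beta_{j+1}$
exceed all sites of $\beta_j$. Write $r_j$ for the rank of $\beta_j$, and put
\[
R_j=r_1+\dots+r_j,\qquad f_j=f_{\beta_j},\qquad\rho_j=f_1\cdots f_j\,\lambda,
\]
so that $\rho_j\le2^{R_j}\lambda$. If $n$ is a site of one of the blocks, let
$K_n=K_n^\alpha$ for the type $\alpha$ of that block. By \eqref{eq:basic}, a
finite sum $\sum_m\delta_mK_m$ with $\delta_m\in\{0,\pm1,\pm2\}$ and last
non-zero coefficient $\delta_n$ has absolute value at least $K_n/2$. Number
the frequencies and signs of all blocks consecutively. The finite sums
$\sum_\nu\delta_\nu\xi_\nu$ with $\delta_\nu\in\{0,\pm1\}$ are then distinct.
So the $\rho_j$ are probability measures, and they converge weakly to a
measure $\rho$, the \emph{Riesz product} of the blocks. Its Fourier
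coefficient at $\sum_\nu\delta_\nu\xi_\nu$ is
$\prod_{\delta_\nu\ne0}(\omega_\nu/2)$, and its other coefficients vanish.
The next lemma collects standard properties of such measures.

\begin{lemma}\label{lem:riesz}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho$ has no atoms, and every Borel set of positive $\rho$-measure has
Hausdorff dimension $1$. In particular $\rho_j(Y)\to\rho(Y)$ for every finite
union $Y$ of intervals.
\item For every such $Y$, every $\delta>0$ and all $\beta_1,\dots,\beta_j$
there is $z$ such that $\rho(Y)\le\rho_j(Y)+\delta$ whenever the later blocks
use only sites $\ge z$.
\item If $\sum_j1/r_j<\infty$, then $\rho$-almost every $x$ fits $\beta_j$
for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I$ be a short interval and $L=\lfloor1/|I|\rfloor$. The Fej\'er
kernel of degree $L-1$ centred at the midpoint of $I$ is at least $L/3$ on
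$I$. Hence $\rho(I)\le(3/L)\sum_{|\xi|<L}|\hat\rho(\xi)|$. The non-zero terms
involve only sites with $n!\le K_n<2L$, so there are $3^{o(\log L)}$ of them.
Thus $\rho(I)\le|I|^{1-o(1)}$, and the mass distribution principle applies.

(b) Take a real trigonometric polynomial $\psi\ge\mathbf 1_Y$ with
$\int\psi\,d\rho_j\le\rho_j(Y)+\delta$. If $z!>2\deg\psi$, then
$\int\psi\,d\rho=\int\psi\,d\rho_j$.

(c) The Fourier coefficients show that under $\rho$ the functions
$\omega_\nu\cos2\pi\xi_\nu x$ have mean $1/2$ and are uncorrelated. By
Chebyshev's inequality, $\rho\{S_{\beta_j}\le2/5\}\le100/r_j$. Apply the
Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A real that fits infinitely many listed blocks is not ML-random.
\item A real that fits infinitely many listed blocks of each of the types
$(c,0)$ and $(c,1)$ is not KL-random in base $c$.
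\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a block $\beta$ of rank $r$, the function
$\prod_\nu(1+\frac18\omega_\nu\cos2\pi\xi_\nu x)$ has integral $1$ and is at
least $\exp(rS_\beta(x)/8-r/64)$. So $\lambda\{S_\beta>1/4\}\le e^{-r/64}$.
Since $\sum_rr^8e^{-r/64}<\infty$, these effectively open sets, for listed
$\beta$, form a Solovay test.

(b) Let $x$ be such a real and let $a$ be the root of $c$. For each of the
two types $\alpha$ let $\Gamma^\alpha=\{t_n^\alpha:n\ge c\}$, a computable,
infinite and co-infinite set. Let $Y^\alpha$ be the restriction of $x_c$ to
$\Gamma^\alpha$, and put $x^\alpha=\sum_{t\notin\Gamma^\alpha}x_c(t)c^{-t}$.
By \ref{F2} and \eqref{eq:basic}, for $n\ge c$ the congruences
\[
K_n^{\bar\alpha}x\equiv K_n^{\bar\alpha}x^\alpha,\qquad
K_n^\alpha x\equiv K_n^\alpha x^\alpha+Y^\alpha(t_n^\alpha)/a\pmod1
\]
hold up to errors of at most $c2^{1-n}$. These bounds sum to at most $c$. For
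a block $\beta$ of type $\alpha$ and rank $r$, and a digit sequence $Y$ on
$\Gamma^\alpha$, put
\[
S'_\beta(Y)=\frac1r\sum_{\nu\le r}\omega_\nu
\cos2\pi\Bigl(\xi_\nu x^\alpha+\frac1a\sum_{n\in G_\nu}Y(t_n^\alpha)\Bigr).
\]
The congruences, applied to both types, give
\begin{equation}\label{eq:close}
|S_\beta(x)-S_\beta(x^{\bar\alpha})|\le2\pi c/r,\qquad
|S_\beta(x)-S'_\beta(Y^\alpha)|\le2\pi c/r.
\end{equation}

Using the digits of $x$ outside $\Gamma^\alpha$ as an oracle, search on input
$m$ for a stage $s$ and a block $\beta\in\cL[s]$ of type $\bar\alpha$ and
rank at least $m$ with $S_\beta(x^\alpha)>1/3$. Let $g_\alpha(m)$ be the
stage found. By the hypothesis and \eqref{eq:close}, $g_\alpha$ is total. Fix
$\alpha$ such that $g_\alpha(m)\ge g_{\bar\alpha}(m)$ for infinitely many
$m$. For each large such $m$, the block $\beta$ found in the computation of
$g_{\bar\alpha}(m)$ lies in $\cL[g_\alpha(m)]$, has type $\alpha$ and rank at
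least $m$, and satisfies $S'_\beta(Y^\alpha)>1/4$ by \eqref{eq:close}.

For every block $\beta$ of type $\alpha$, the digits outside $\Gamma^\alpha$
uniformly compute a clopen set $O_\beta$ with
$\{S'_\beta>1/4\}\subseteq O_\beta\subseteq\{S'_\beta>1/5\}$. For uniform $Y$
the $r$ summands of $S'_\beta(Y)$ are independent, and they have mean $0$
because $a\ge2$ divides $c$. By Hoeffding's inequality $O_\beta$ has measure
at most $e^{-r/50}$. Let $O_m$ be the union of the $O_\beta$ over
$\beta\in\cL[g_\alpha(m)]$ of type $\alpha$ and rank at least $m$. Its
measure is at most $\sum_{r\ge m}r^8e^{-r/50}$, and $Y^\alpha\in O_m$ for
infinitely many $m$. Apply Lemma~\ref{lem:oracle}.
\end{proof}

\section{Pools of sites}

Let $(\sigma_i)_{i\ge1}$ be any sequence of strategies, with $\sigma_i$ in
base $b_i$. Let $U_i(s,x)$ be the set of positions that $\sigma_i$ has not
read after $s$ queries to $x$, and $U_i(\infty,x)$ the set of those it never
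reads. The \emph{uncertainty} at the site $n$ is the function of $x$ given by
\[
u_{i,n}^\alpha(s)=\min\bigl(1,\ |K_n^\alpha|^2_{b_i,\,U_i(s,x)\cap J_n}\bigr).
\]
For finite $s$ it is a computable step function with rational values and
breakpoints. It decreases pointwise to $u_{i,n}^\alpha(\infty)$. One query
changes the uncertainty at no more than one site. The following is the
version of \cite[Lemma 3]{LM} that we need.

\begin{lemma}\label{lem:pool}
There are Borel sets $H_i\subseteq[0,1)$ with the following property. For
every $\ell\ge1$ and rational $\eta>0$ there are $\tau>0$, $M_0$ and a
program which, given integers $M\ge M_0$ and $z\ge2$, outputs a set $G$ of
$M$ sites $\ge z$ and a number $V\ge z$ such that, for all $i\le\ell$,
\begin{align}
\lambda\Bigl\{x\in H_i:\sum_{n\in G}u^0_{i,n}(V)>2^{-z}\Bigr\}&<\eta,\label{eq:poolH}\\
\lambda\Bigl\{x\notin H_i:\sum_{n\in G}u^0_{i,n}(\infty)<\tau M\Bigr\}&<\eta.\label{eq:poolL}
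\end{align}
\end{lemma}

\begin{proof}
Write $u_{i,n}=u^0_{i,n}(\infty)$. Put $p(n)=\sum_i2^{-i}\int u_{i,n}\,d\lambda$
and $p_*=\liminf_np(n)$. By weak compactness and diagonalization there is an
infinite set $S$ of sites along which $p(n)\to p_*$ and each $u_{i,n}$
converges weakly in $L^2(\lambda)$ to a Borel function $h_i$ with values in
$[0,1]$. Then $\sum_i2^{-i}\int h_i\,d\lambda=p_*$. Put $H_i=\{h_i=0\}$.

Given $\ell$ and $\eta$, choose $\tau$ with $\lambda\{0<h_i<2\tau\}<\eta/2$
for $i\le\ell$, and a rational $\delta>0$ with $2^{\ell+3}\delta/\tau<\eta/2$.
Choose $\ell'\ge\ell$ with $2^{-\ell'}<\delta$, and $z_0$ with
$p(n)>p_*-\delta$ for all $n\ge z_0$. For $i\le\ell'$ choose a rational step
function $h_i'$ with $\|h_i-h_i'\|_1<\delta$ and a finite union $H_i'$ of
rational intervals with $\lambda(H_i\triangle H_i')<\eta/4$. For a set $G$ of
$M$ sites let $\bar u_i(s)=M^{-1}\sum_{n\in G}u^0_{i,n}(s)$. The program
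searches for a set $G$ of $M$ sites $\ge\max(z,z_0)$ and a number $V\ge z$
such that, for all $i\le\ell'$,
\begin{equation}\label{eq:search}
\|\bar u_i(V)-h_i'\|_1<2\delta,\qquad
\lambda\{x\in H_i':M\bar u_i(V)>2^{-z}\}<\eta/2.
\end{equation}
These conditions are decidable from finitely many data that do not depend on
$M$ or $z$.

The search ends if $M>2/\delta^2$. To see this, pick $M$ sites
$\ge\max(z,z_0)$ from $S$ one after another, each so large that, for
$i\le\ell'$ and all sites $n'$ picked earlier,
\[
\int_{H_i}u_{i,n}\,d\lambda<\frac{2^{-z}\eta}{4M},\qquad
|\langle u_{i,n}-h_i,\,u_{i,n'}-h_i\rangle|\le\frac1M .
\]
Then $\|\bar u_i(\infty)-h_i\|_2^2\le2/M<\delta^2$. For large $V$ we
therefore have $\|\bar u_i(V)-h_i\|_1<\delta$ and
$\int_{H_i}M\bar u_i(V)\,d\lambda<2^{-z}\eta/4$. With Markov's inequality
this gives \eqref{eq:search}.

Now let $(G,V)$ be any output. The second condition in \eqref{eq:search}
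implies \eqref{eq:poolH}. By the first condition and the choice of $\ell'$
and $z_0$,
\[
\sum_i2^{-i}\int\bar u_i(V)\,d\lambda<p_*+4\delta,\qquad
\sum_i2^{-i}\int\bar u_i(\infty)\,d\lambda>p_*-\delta .
\]
Since $\bar u_i(V)\ge\bar u_i(\infty)$ for all $i$, we get
$\|\bar u_i(V)-\bar u_i(\infty)\|_1<5\cdot2^i\delta$. Hence
$\|\bar u_i(\infty)-h_i\|_1<2^{\ell+3}\delta$ for $i\le\ell$. So the set on
which $h_i\ge2\tau$ and $\bar u_i(\infty)<\tau$ has measure less than
$\eta/2$, and \eqref{eq:poolL} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The necessity of closure under powers was recalled in the introduction. Let
$B$ be closed under powers. Let $(\sigma_i)_{i\ge1}$ list all strategies in
all bases from $B$, where $\sigma_i$ has base $b_i$ and capital $d_i$, and
take the sets $H_i$ from Lemma~\ref{lem:pool}. (If $B$ is empty, all
conditions indexed by $i$ are vacuous, and any $M$ sites $\ge z$ form a
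pool.) Let $(\alpha_j)_{j\ge1}$ run through the type $0$ and the types
$(c,\iota)$ with $c\notin B$, taking each value infinitely often. Since $B$
is closed under powers, every $\alpha_j$ is $b_i$-neutral for every $i$.

\subsection*{The stage conditions}
We shall choose blocks $\beta_j$ of type $\alpha_j$ and times
$0=V_0<V_1<\cdots$. Put $\eta_j=4^{-j}2^{-R_{j-1}}$, where $R_0=0$. For
$i\le j$, the following objects depend only on the first $j$ blocks and
times.
\begin{itemize}
\item $\Kn_{ij}$ is the set on which
$\sum_nu_{i,n}^{\alpha_j}(V_j)\le2^{-R_j^2}$, the sum being over the sites of
$\beta_j$. On this set $\sigma_i$ essentially knows $f_j(x)$ at time $V_j$.
\item $\Delta_{ij}(s)$ is the minimum of $\sum_{n\in G_\nu}u_{i,n}^{\alpha_j}(s)$
over the groups $G_\nu$ of $\beta_j$, and $T_{ij}\le\infty$ is the first time
$s$ with $\Delta_{ij}(s)<R_j^2$.
\item $F_{ij}$ is constant on each cell $C$ of $\sigma_i$ at time $V_j$. Its
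value is $2^{-j}+\lambda(C)^{-1}\int_Cf_j\,d\lambda$ if $C\subseteq\Kn_{ij}$,
and $1$ otherwise.
\item $X_{ij}=\{T_{ij}\le V_j\}\setminus\Kn_{ij}$ and
$X'_{ij}=\Kn_{ij}\cap\{f_j>F_{ij}\}$. Both are finite unions of intervals.
\end{itemize}
Finally let $\Phi_0=0$ and
\[
\Psi_{ij}=\int d_i(V_j,x)\prod_{k=i}^jF_{ik}(x)\,d\lambda(x),\qquad
\Phi_j=\sum_{i\le j}2^{-i}\Psi_{ij}+\sum_{i\le k\le j}\rho_k(X_{ik}).
\]

\begin{proposition}\label{prop:stage}
The blocks and times can be chosen as follows. The block $\beta_j$ is listed,
has rank $r_j\ge2^j$, and has groups of size at most $2r_j^3$. Its sites
exceed those of the earlier blocks and are at least
$\max(R_j^2,b_1,\dots,b_j)$. If $\rho$ is the Riesz product of the blocks,
then for all $i\le j$:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\lambda(H_i\setminus\Kn_{ij})\le\eta_j$;
\item\label{S2} $\lambda(\{T_{ij}<\infty\}\setminus H_i)\le\eta_j$;
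\item\label{S3} $T_{ij}>V_{j-1}$ everywhere;
\item\label{S4} $\Phi_j\le(1+2^{-j})\Phi_{j-1}+2^{2-j}$;
\item\label{S5} $\rho(X_{ij}\cup X'_{ij})\le\rho_j(X_{ij}\cup X'_{ij})+2^{-j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the stages before $j$ are complete, and write $\alpha=\alpha_j$.
Choose $z_j$ larger than $V_{j-1}$, than $b_1,\dots,b_j$ and than all sites
used so far, with $\alpha\in\cT_{z_j}$. Take it so large that none of
$\sigma_1,\dots,\sigma_j$ can read a position above $N_{z_j}$ within
$V_{j-1}$ queries, and that Lemma~\ref{lem:riesz}(b) guarantees \ref{S5} for
stage $j-1$ if $j>1$. Take $\tau$ and the program from Lemma~\ref{lem:pool}
for $\ell=j$ and $\eta=\eta_j/2$. Put $\Theta=\max_{i\le j}\Theta(b_i,\alpha)$.
By \ref{F3}, for $i\le j$, $n\ge z_j$ and $s\le\infty$,
\begin{equation}\label{eq:transfer}
u^\alpha_{i,n}(s)\le\Theta\bigl(u^0_{i,n}(s)+4^{-n}\bigr),\qquad
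u^0_{i,n}(s)\le\Theta\bigl(u^\alpha_{i,n}(s)+4^{-n}\bigr).
\end{equation}
All these data are fixed before the rank is chosen.

\emph{The candidates.} Let $r$ be sufficiently large, put $R=R_{j-1}+r$, and
let $q$ be the least prime in $[r^3,2r^3]$. Run the program with $M=q^2$ and
$z=\max(z_j,R^3)$ to obtain $G$ and $V_j=V$. Identify $G$, in increasing
order, with $\F_q^2$ in lexicographic order. For $(\theta,\theta')\in\F_q^2$
the \emph{candidate} $(\theta,\theta')$ has as its groups the $r$ parallel
lines
\[
G_\nu=\{(v,\ \theta v+\theta'+\nu):v\in\F_q\},\qquad1\le\nu\le r.
\]
These candidates play the part of the list in \cite[Lemma 4]{LM}.

\emph{Every candidate satisfies \ref{S1} and \ref{S3}.} If
$\sum_{n\in G}u^0_{i,n}(V)\le2^{-z}$, then \eqref{eq:transfer} gives
$\sum_{n\in G}u^\alpha_{i,n}(V)\le2\Theta2^{-z}\le2^{-R^2}$ for large $r$. So
\ref{S1} follows from \eqref{eq:poolH}. At time $V_{j-1}$ no position in
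$J_n$ has been read, for any $n\in G$. By \eqref{eq:basic},
$\Delta_{ij}(V_{j-1})\ge q/b_i^2\ge R^2$ for large $r$, which gives \ref{S3}.

\emph{Some candidate satisfies \ref{S2}.} Put $\tau'=\tau/(2\Theta)$. Fix
$i\le j$ and a point $x$ at which $\sum_{n\in G}u^0_{i,n}(\infty)\ge\tau M$.
Give the site $n$ the weight $u^\alpha_{i,n}(\infty)\in[0,1]$. By
\eqref{eq:transfer}, the total weight of $G$ is at least $\tau'M$ for large
$r$. For a uniformly random candidate and fixed $\nu$, the values
$\theta v+\theta'+\nu$, $v\in\F_q$, are uniform and pairwise independent. So
the weight of $G_\nu$ has mean at least $\tau'q$ and variance at most $q/4$.
For large $r$ we have $\tau'q/2\ge R^2$, and by Chebyshev's inequality the
weight of $G_\nu$ is less than $R^2$ with probability at most
$1/(\tau'^2q)$. Hence $T_{ij}(x)<\infty$ for at most a fraction
$(\tau'r)^{-2}$ of the candidates. Integrate over these $x$ and sum over
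$i\le j$. If $j(\tau'r)^{-2}<\eta_j/2$, this and \eqref{eq:poolL} show that
one candidate satisfies \ref{S2} for all $i\le j$.

\emph{The signs.} Fix any candidate, and average over the $2^r$ choices of
signs. The sets $\Kn_{ij}$ and $X_{ij}$ do not depend on the signs, and the
average of $f_j$ is identically $1$. So the average of $F_{ij}$ is at most
$1+2^{-j}$. The product $\prod_{k=i}^{j-1}F_{ik}$ is constant on the cells of
$\sigma_i$ at time $V_{j-1}$. By the martingale property, the average of
$\Psi_{ij}$ is therefore at most $(1+2^{-j})\Psi_{i,j-1}$, where
$\Psi_{j,j-1}=1$. The average of $\rho_j(X_{ij})$ is $\rho_{j-1}(X_{ij})$. If
the candidate satisfies \ref{S1} and \ref{S2}, then
$\lambda(X_{ij})\le2\eta_j$, so $\rho_{j-1}(X_{ij})\le2\cdot4^{-j}$. In that
case the average of $\Phi_j$ is at most
\[
(1+2^{-j})(\Phi_{j-1}+2^{-j})+2j4^{-j}\le(1+2^{-j})\Phi_{j-1}+3\cdot2^{-j}.
\]
For every candidate, $\Phi_j$ is a computable real, uniformly in $r$, the
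candidate and the signs. Indeed, it is built from finitely many values of
$d_1,\dots,d_j$ and integrals of trigonometric polynomials over rational
intervals. So we can compute signs for which $\Phi_j$ is within $2^{-j}$ of
its minimum. For a candidate satisfying \ref{S2}, these signs give \ref{S4}.

\emph{The rank.} We have described one partial computable function which, for
all large $r$, maps $r$ and the number $l\le q^2\le r^7$ of a candidate to a
block of rank $r$. Its program contains $\alpha$, $z_j$, the earlier blocks
and times, the first $j$ strategies and the pool program, none of which
depends on $r$. Once $r$ exceeds an index of this function, all these blocks
are listed. Fix a sufficiently large $r_j=r\ge2^j$, and let $\beta_j$ be the
block of a candidate satisfying \ref{S2}.
\end{proof}

From now on $\rho$ is the measure of Proposition~\ref{prop:stage}.

\subsection*{Proof of (i) and (iii)}
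Part (iii) is Lemma~\ref{lem:riesz}(a). By Lemma~\ref{lem:riesz}(c),
$\rho$-almost every $x$ fits all but finitely many $\beta_j$. These blocks
are listed, and for each $c\notin B$ both types $(c,0)$ and $(c,1)$ occur
infinitely often among them. So Lemma~\ref{lem:tests} gives (i).

\subsection*{Proof of (ii)}
Fix $i$ and write $b=b_i$. All cells below are cells of $\sigma_i$. By
\ref{S4} the sequence $(\Phi_j)$ is bounded, so
\begin{equation}\label{eq:bounded}
\sup_{j\ge i}\Psi_{ij}<\infty,\qquad\sum_{j\ge i}\rho_j(X_{ij})<\infty.
\end{equation}
The first lemma says that the blocks about which $\sigma_i$ is very uncertain
increase the probability of a cell by at most a constant factor, however many
of them there are.

\begin{lemma}\label{lem:hidden}
There is a constant $A$, depending only on $b$, such that the following
holds. Let $C$ be a cell at time $s$, and let $D$ be a finite set of indices
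$k\ge i$ with $\Delta_{ik}(s)\ge R_k^2-1$ on $C$. Then
$\int_C\prod_{k\in D}f_k\,d\lambda\le A\lambda(C)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of unread positions. Expand the product into characters.
The constant term is $1$. The coefficients of the terms in which $\beta_k$ is
the last block involved have absolute values summing to at most $2^{R_k}$.
Let $e(\xi x)$ be the character of such a term, and let $G$ be a group of
$\beta_k$ whose frequency occurs in $\xi$. For $n\in G$ write
$\xi=\xi'\pm K_n+\xi''$, where $\xi'$ comes from the sites below $n$ and
$\xi''$ from those above. By \ref{F1} and \eqref{eq:basic}, $b^t$ divides
$\xi''$ for all $t\in J_n$, and $|\xi'|\le2^{N_n-n+2}$. Hence
$|\xi'|_{b,J_n}\le2^{2-n}$, and
\[
|K_n|^2_{b,U\cap J_n}\le2|\xi|^2_{b,U\cap J_n}+2\cdot4^{2-n}.
\]
Summing over $n\in G$ gives $R_k^2-1\le2|\xi|_{b,U}^2+3$. By
Lemma~\ref{lem:fourier} we can take
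$A=1+\sum_{R\ge1}2^R\exp(-(2R^2-8)/b)$.
\end{proof}

\begin{lemma}\label{lem:good}
For $\rho$-almost every $x$ and all sufficiently large $j$,
\begin{equation}\label{eq:good}
x\notin X'_{ij},\qquad\text{and}\qquad x\in\Kn_{ij}\ \text{ or }\ T_{ij}(x)=\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\ge i$, $r=r_j$ and $R=R_j$. Consider a cell $C\subseteq\Kn_{ij}$ at
time $V_j$, with unread set $U$. Every site $n$ of $\beta_j$ is at least
$R^2$. By the definition of $\Kn_{ij}$ and \eqref{eq:basic}, it satisfies
$|K_n|_{b,U}\le2\cdot2^{-R^2/2}$. Thus
$|\xi_\nu|_{b,U}\le4r^32^{-R^2/2}$ for each frequency $\xi_\nu$ of $\beta_j$.
Apply the inequality
\[
|f_j(x)-f_j(x')|\le2^r\sum_\nu|e(\xi_\nu x)-e(\xi_\nu x')|
\]
to independent uniform points of $C$. By Lemma~\ref{lem:fourier}, the
standard deviation of $f_j$ on $C$ is at most $8br^42^r2^{-R^2/2}$.
Chebyshev's inequality, $\rho_j\le2^R\lambda$ and $j\le R$ now give
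\[
\rho_j(X'_{ij})\le64b^2R^8\,2^{5R-R^2}.
\]
Together with \eqref{eq:bounded} and \ref{S5}, this shows that
$\sum_j\rho(X_{ij}\cup X'_{ij})<\infty$.

Next let $T=\min_{k\ge j}T_{ik}$ and
$Z_j=\{V_j<T<\infty\}\setminus\Kn_{ij}$. By \ref{S3}, a point at which
\eqref{eq:good} fails lies in $X_{ij}\cup X'_{ij}\cup Z_j$. Splitting $Z_j$
along $H_i$, we get from \ref{S1} and \ref{S2} that
\[
\lambda(Z_j)\le\eta_j+\sum_{k\ge j}\eta_k\le3\eta_j .
\]
The set $Z_j$ is a countable disjoint union of cells $C$, each taken at the
stopping time $T$. One query lowers each $\Delta_{ik}$ by at most $1$, so on
such a cell $\Delta_{ik}(T)\ge R_k^2-1$ for all $k\ge j$. By
Lemma~\ref{lem:hidden}, $\rho_l(C)\le2^{R_{j-1}}A\lambda(C)$ for all
$l\ge j$. By Lemma~\ref{lem:riesz}(a) the same bound holds for $\rho(C)$.
Hence $\rho(Z_j)\le3A4^{-j}$, and the Borel--Cantelli lemma finishes the
proof.
\end{proof}

Fix $j_0\ge i$, and let $\cG$ be the set of $x$ that satisfy \eqref{eq:good}
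for all $j\ge j_0$. Let $j\ge j_0$, let $C$ be a cell at time $V_j$ that
meets $\cG$, and put $C'=C\setminus\bigcup_{k=j_0}^jX'_{ik}$. This is a
finite union of intervals containing $C\cap\cG$. For $i\le k\le j$ the
function $F_{ik}$ has a constant value $F_{ik}(C)$ on $C$. Each index
$k\ge j_0$ falls under one of three cases.
\begin{itemize}
\item $k\le j$ and $C\subseteq\Kn_{ik}$. Then $f_k\le F_{ik}(C)$ on $C'$.
\item $k\le j$ and $C\cap\Kn_{ik}=\emptyset$. Then $F_{ik}(C)=1$. Moreover
$T_{ik}=\infty$ at some point of $C$, so $\Delta_{ik}(V_j)\ge R_k^2$ on $C$.
\item $k>j$. Then $\Delta_{ik}(V_j)\ge R_k^2$ by \ref{S3}.
\end{itemize}
Apply Lemma~\ref{lem:hidden} to the indices $k\le l$ of the last two kinds.
For every $l\ge j$ we obtain
\[
\rho_l(C')\le2^{R_{j_0-1}}A\,\lambda(C)\prod_{k=j_0}^jF_{ik}(C)
\le A'\lambda(C)\prod_{k=i}^jF_{ik}(C),
\]
where $A'=2^{R_{j_0-1}+j_0^2}A$ and the second step uses $F_{ik}\ge2^{-k}$.
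Let $l\to\infty$, multiply by the capital on $C$, and sum over $C$:
\[
\int_{\cG}d_i(V_j,x)\,d\rho(x)\le A'\Psi_{ij}.
\]
By \eqref{eq:bounded} and Fatou's lemma, $\liminf_jd_i(V_j,x)<\infty$ for
$\rho$-almost every $x\in\cG$. By Lemma~\ref{lem:good}, the sets $\cG$ cover
$\rho$-almost all points as $j_0$ varies. So $\rho$-almost surely the capital
of no $\sigma_i$ tends to infinity, and Lemma~\ref{lem:save} gives (ii). This
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:delta}}

As in the theorem of \cite{MMNRS} on $\Delta^0_2$ sequences, we compare a
convergence time with the time needed to enter a test. The additional
observation is that the entry time of the whole sequence can be bounded
without reading one chosen digit.

Let $x$ be $\Delta^0_2$ and KL-random in base $b$, and suppose that its
base-$b$ expansion $W$ is not ML-random. Split $W$ into its digits at even
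and at odd positions. By Corollary~\ref{cor:split} one of the halves, call it
$X$, is ML-random. Call the other $Y$, and write $W=(X,Y)$. Fix a computable
approximation $(X_s)$ to $X$, and let $g(m)$ be the least $s\ge m$ such that
$X_s$ and $X$ have the same first $m$ digits. Then $g\le_TX$.

\emph{Case 1: $g(m)\ge f_W(m)$ for infinitely many $m$.} The clopen sets
\[
O_m=\{Y':(X,Y')\in\cU_m[g(m)]\}
\]
are computable from $X$, and infinitely many of them contain $Y$. The set of
$X'$ at which the section of $\cU_m$ has measure greater than $2^{-m/2}$ is
effectively open, uniformly in $m$, and has measure at most $2^{-m/2}$. Being
ML-random, $X$ lies in only finitely many of these sets. So $O_m$ has measure
$O(2^{-m/2})$, and Lemma~\ref{lem:oracle} contradicts the KL-randomness of
$x$.

\emph{Case 2: $g(m)<f_W(m)$ for all $m\ge m_0$.} We compute the $k$th digit
$X(k)$ from the other digits of $W$, uniformly in $k$. Search for
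$s\ge m\ge\max(m_0,k)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_m(k)=X_{m+1}(k)=\dots=X_s(k)$, and
\item all $b$ sequences that agree with $W$ outside the position of $X(k)$
lie in $\cU_m[s]$.
\end{enumerate}
The search ends, because (a) holds for all large $m$ and all $s\ge m$, and
none of the $b$ sequences is ML-random. By (b) we have
$m\le g(m)<f_W(m)\le s$. So the common value in (a) is $X_{g(m)}(k)=X(k)$.

A strategy can now choose an unread digit of $X$, read the other positions in
increasing order at zero stake while it runs this search, stake everything on
the result, and repeat. It is total, since it keeps reading if a search never
ends. On $x$ it wins infinitely many bets and loses none, again a
contradiction. \qed

\section{Remarks and questions}

\begin{remark}[partial strategies]
Both theorems remain true if partial computable strategies with rational
stakes are allowed, because the argument of Merkle \cite{Merkle} works in
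every base. If such a strategy succeeds, then the product of its returns on
the positions of one parity is unbounded. A strategy that places only those
bets can read positions of the other parity while it waits for computations
to halt, and is then total.
\end{remark}

By Theorem~\ref{thm:delta} and \cite[Theorem 1.4]{KH}, the least $n$ for
which $0^{(n)}$ computes a KL-random sequence that is not ML-random lies
between $2$ and $5$. We have not tried to make the construction of
Section~\ref{sec:proof} effective.

\begin{question}
Let $B$ be computable and closed under powers. Does $0''$ compute a real that
is not ML-random and is KL-random exactly in the bases from $B$?
\end{question}

\end{document}
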